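\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\gwi}{G\wr\mathcal{I}_n}
\newcommand{\Sm}{\mathcal{S}_m}
\newcommand{\Con}{\mathfrak{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\title{Counting Congruences on the Partial Automorphism Monoid of a Free Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the congruences on the partial automorphism monoid of a free $G$-act of rank $n$, for every group $G$ for which their number is finite. For $n\geq 4$ the count is a quasi-polynomial in $n$ of degree $d=c+z$, where $c$ is the number of terms and $z$ the number of central factors in a chief series of $G$. We compute the leading coefficient, and prove that the leading term has relative error $O(d^{5/2}/n)$, uniformly in $G$, once $n$ exceeds a constant multiple of $d^{5/2}$. This error term is best possible.
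\end{abstract}

{\small\noindent\textbf{Keywords:} Free group action, Partial wreath product, Congruences, Chief factors, Asymptotic enumeration

\noindent\textbf{Mathematics Subject Classification:} 20M18, 20M20, 20D30, 05A16}

\section{Introduction}

Once the congruences on a family of monoids have been classified, it is natural to try to count them. For the symmetric inverse monoid $\mathcal{I}_n$ the classification is due to Liber \cite{Liber}, and it yields $3n-1$ congruences when $n\geq 4$. In other families the count is a substantial problem of its own. For example, East and Ru\v{s}kuc \cite{ER} obtain exact polynomial formulae and asymptotics for the finite twisted partition monoids.

Our subject is the partial wreath product $\gwi$, which is the monoid of partial automorphisms of the free $G$-act of rank $n$. Building on work of Lima \cite{Lima} on independence algebras, Brookes \cite{Brookes} classified the congruences on $\gwi$. He deduced that if $G$ is finite and a chief series of $G$ has $c$ terms, then the congruence lattice $\Con(\gwi)$ and its sublattice $\Con_{IS}(\gwi)$ of idempotent separating congruences satisfy
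\begin{equation}\label{old}
An^{c}\leq|\Con(\gwi)|\leq Bn^{2c-1},\qquad An^{c-1}\leq|\Con_{IS}(\gwi)|\leq Bn^{2c-2},
\end{equation}
for positive constants $A,B$ depending on $G$. He also showed that direct powers of $\mathcal{A}_5$ and of $\Z_2$ attain the two extreme exponents. We know of no later improvement of \eqref{old}.

We replace these bounds by an exact formula, valid for every group with finitely many normal subgroups; for all other groups both lattices are infinite. The formula shows that $|\Con(\gwi)|$ is a quasi-polynomial for $n\geq4$. If the central factors in a chief series of $G$ have orders $p_1,\dots,p_z$, then its degree is $d=c+z$, and for $n$ at least a constant multiple of $d^{5/2}$ we have
\[
|\Con(\gwi)|=3\,\nu(G)\prod_{i=1}^{z}\Bigl(1+\frac1{p_i}\Bigr)\,\frac{n^d}{d!}\,\Bigl(1+O\Bigl(\frac{d^{5/2}}{n}\Bigr)\Bigr).
\]
Here $\nu(G)$ is the number of maximal chains in the poset of central sections of $G$. The constants are absolute, so the group may vary with $n$: the main term is asymptotically correct whenever $d=o(n^{2/5})$, however large $G$ is. Neither this range nor the error term can be improved.

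Section 2 recalls the classification of the congruences and introduces the poset of central sections. In Section 3 we express the number of congruences as an entry of a product of triangular matrices indexed by this poset, and in Section 4 we estimate such products. Section 5 contains the main result, Theorem \ref{main}, together with examples and the construction that proves its sharpness.

\section{Preliminaries}

\subsection{Congruences on the partial wreath product}

Let $G$ be a group. The elements of $\gwi$ are the pairs $(g;a)$, where $a\in\mathcal{I}_n$ and $g$ is a function from the domain of $a$ to $G$. The product is $(g;a)(h;b)=(k;ab)$ with $k_i=g_ih_{ia}$, and the rank of $(g;a)$ is that of $a$. The maximal subgroups in rank $m$ are copies of $G\wr\Sm=G^m\rtimes\Sm$.

Let $\cK_m$ be the set of normal subgroups of $G^m$ that are invariant under all permutations of the coordinates. Let $\pi\colon G^m\to G^{m-1}$ delete the last coordinate.

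\begin{theorem}[{\cite[Section 3]{Brookes}}]\label{class}
The non-universal congruences on $\gwi$ are in bijection with the tuples $(m;W;K_{m+1},\dots,K_n)$ such that $1\leq m\leq n$, $W\trianglelefteq G\wr\Sm$, $K_i\in\cK_i$ and, putting $K_m=W\cap G^m$,
\[
\pi(K_i)\leq K_{i-1}\qquad(m<i\leq n).
\]
The idempotent separating congruences are those with $m=1$.
\end{theorem}

In this correspondence the class of zero consists of the elements of rank less than $m$, while $W$ and $K_i$ are the classes of idempotents of rank $m$ and $i>m$ respectively.

Taking $m=1$ and $K_2,\dots,K_n$ trivial, we see that $\Con_{IS}(\gwi)$ is infinite if $G$ has infinitely many normal subgroups. \emph{From now on $G$ has finitely many normal subgroups.} It need not be finite.

\subsection{Graded posets}

Let $Q$ be a finite poset with a greatest and a least element. We write $x\gtrdot y$ if $x$ covers $y$. A chain $x_0>\dots>x_k$ has \emph{length} $k$, and is \emph{saturated} if each of its steps is a cover. The poset is \emph{graded of length $h$} if all maximal chains have length $h$. In that case, for $x\geq y$, let $\nu(x,y)$ be the number of saturated chains from $x$ to $y$, and let $\delta(x,y)$ be their common length. Counting saturated chains with a marked element gives
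\begin{equation}\label{marked}
\sum_{x\geq w\geq y}\nu(x,w)\nu(w,y)=(\delta(x,y)+1)\,\nu(x,y)\leq 2^{\delta(x,y)}\nu(x,y).
\end{equation}

\subsection{Central sections}

\begin{definition}
A \emph{central section} of $G$ is a pair $(M,L)$ of normal subgroups with $[G,L]\leq M\leq L$. We write $\cP$ for the set of central sections, ordered by inclusion in both coordinates. Its greatest and least elements are $\hat1=(G,G)$ and $\hat0=(1,1)$.
\end{definition}

If $(M,L)\in\cP$ then every subgroup between $M$ and $L$ is normal in $G$. Thus the abelian group $L/M$ has finitely many subgroups, and so is finite. Let $\tau(G)$ be the least common multiple of the exponents of these groups.

Let $c$ be the number of terms in a chief series of $G$, counting both $1$ and $G$. Let $z$ be the number of its central factors and $p_1,\dots,p_z$ their orders, which are prime. By the Jordan--H\"older theorem these data do not depend on the series. With $\nu(G)$ the number of maximal chains of $\cP$, put
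\[
d=d(G)=c+z,\qquad \kappa(G)=\nu(G)\prod_{i=1}^z\Bigl(1+\frac1{p_i}\Bigr).
\]
A prime on the name of a subgroup never denotes the derived subgroup.

\begin{lemma}\label{covers}
Each cover $(M,L)\gtrdot(M',L')$ in $\cP$ has one of the following types:
\begin{enumerate}[label=(\alph*)]
\item $L=L'$ and $M/M'$ is a central chief factor;
\item $M=M'$ and $L/L'$ is a central chief factor;
\item $M/M'$ and $L/L'$ are both non-central chief factors.
\end{enumerate}
The poset $\cP$ is graded of length $d-1$. In each maximal chain, the factors $M/M'$ at the covers of type (a) have orders $p_1,\dots,p_z$, up to reordering.
\end{lemma}

\begin{proof}
All four terms of
\[
(M',L')\leq(M\cap L',L')\leq(M,ML')\leq(M,L)
\]
lie in $\cP$, so exactly one of the inequalities is strict. If it is the first, then $L=L'$, and $(X,L)\in\cP$ for every $X$ between $M'$ and $M$. This gives (a). In the same way the third gives (b).

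Otherwise $M'=M\cap L'$ and $L=ML'$, so $M/M'$ and $L/L'$ are $G$-isomorphic. For each normal subgroup $X$ of $G$ between $M'$ and $M$, the pair $(X,XL')$ lies in $\cP$ between the two given sections. Hence $M/M'$ is a chief factor. If it were central then $[G,L]=[G,M][G,L']\leq M'$, and $(M',L)$ would lie strictly between the two sections. This gives (c).

Now take a maximal chain. With repeats removed its second coordinates form a chief series, so it has $c-1$ covers of types (b) and (c). Its first coordinates also form a chief series, whose central factors come exactly from the covers of type (a).
\end{proof}

\section{Normal subgroups and transfer matrices}

For $x=(M,L)\in\cP$ let
\[
D_m(x)=\{(g_1,\dots,g_m)\in L^m\mid g_1M=\dots=g_mM\}.
\]
This member of $\cK_m$ is generated by $M^m$ and the constant tuples over $L$. For $m\geq2$ we have $D_m(y)\leq D_m(x)$ if and only if $y\leq x$.

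\begin{definition}\label{defT}
Let $m\geq1$, and let $x=(M,L)\geq y=(M',L')$ in $\cP$. Then $T_m(x,y)$ is the number of pairs $(N,\psi)$, where $M'[G,L]\leq N\leq M$ and $\psi\colon L/L'N\to M/N$ is a homomorphism with
\[
\psi(gL'N)=g^mN\quad\text{for all }g\in M.
\]
If $x\not\geq y$ then $T_m(x,y)=0$.
\end{definition}

Note that $T_m(x,x)=1$, and that the matrix $T_m$ depends only on $m$ modulo $\tau(G)$.

\subsection{Normal subgroups of $G^m$ and of $G\wr\Sm$}

The descriptions of normal subgroups behind the next two lemmas are essentially those of \cite[Section 4]{Brookes}. We prove them in the form we need, since an exact count is sensitive to the details in the cases $m\leq4$.

\begin{lemma}\label{invariant}
Let $y\in\cP$.
\begin{enumerate}[label=(\roman*)]
\item Let $m\geq3$. Every $K\in\cK_m$ has $\pi(K)=D_{m-1}(x)$ for a unique $x\in\cP$. For given $x$, exactly $T_m(x,y)$ such subgroups $K$ contain $D_m(y)$.
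\item For $L\trianglelefteq G$, the number of $K\in\cK_2$ with $\pi(K)=L$ and $D_2(y)\leq K$ is at most $\sum_M T_2((M,L),y)$, the sum being over all $M$ with $(M,L)\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=(M',L')$. Let $m\geq 2$ and $K\in\cK_m$. Let $L$ be the projection of $K$ to a coordinate, and let $N=\{g\mid(g,1,\dots,1)\in K\}$. Commutators with the elements $(g,1,\dots,1)$ of $G^m$ show that $(N,L)\in\cP$. Write $A=L/N$ additively. Then $\overline K=K/N^m$ is a permutation invariant subgroup of $A^m$ which projects onto each factor and meets each factor trivially. Conversely, since $A$ is central in $G/N$, each such subgroup of $A^m$ lifts to a member of $\cK_m$ with the given $N$ and $L$.

(i) Put $B=\{b\in A\mid(0,\dots,0,b,-b)\in\overline K\}$. By invariance $\overline K$ contains all tuples in $B^m$ with sum zero. If $a\in\overline K$, then subtracting from $a$ its image under a transposition shows that $a_i-a_1\in B$ for all $i$. A tuple with this property lies in $\overline K$ if and only if $(a_1,\dots,a_1,a_1+\sum_i(a_i-a_1))$ does. Hence for each $t\in A$ there is a unique $\psi(t)\in B$ with $(t,\dots,t,t-\psi(t))\in\overline K$. The map $\psi\colon A\to B$ is a homomorphism, $\psi(b)=mb$ for $b\in B$, and
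\begin{equation}\label{Kbar}
\overline K=\Bigl\{a\in A^m\Bigm| a_i-a_1\in B\text{ for all }i,\ \ \psi(a_1)+\sum_i(a_i-a_1)=0\Bigr\}.
\end{equation}

Conversely, take $B\leq A$ and a homomorphism $\psi\colon A\to B$ that acts on $B$ as multiplication by $m$. The subgroup \eqref{Kbar} is invariant, because $\psi(a_j)+\sum_i(a_i-a_j)$ does not depend on $j$. Its first $m-1$ coordinates are arbitrary subject to being congruent modulo $B$, and they determine the last. So it projects onto each factor and meets each factor trivially. As $m\geq3$, the construction above recovers $B$ and $\psi$ from it.

Writing $B=M/N$, we have $\pi(K)=D_{m-1}(M,L)$. Finally, $D_m(y)\leq K$ if and only if $M'\leq N$, $L'\leq L$ and $\psi$ vanishes on $L'N/N$. This is the count in Definition \ref{defT}.

(ii) Now $\overline K$ is the graph of an automorphism $\theta$ of $A$ with $\theta^2=1$. We have $D_2(y)\leq K$ if and only if $(N,L)\geq y$ and $\theta$ fixes $L'N/N$ pointwise. In that case put $\psi=1-\theta$ and $M/N=\psi(A)$. Since $\psi^2=2\psi$, we obtain a pair $(N,\psi)$ counted by $T_2((M,L),y)$, and this pair determines $K$.
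\end{proof}

\begin{lemma}\label{wreath}
Let $m\geq2$ and $y=(M',L')\in\cP$. The number of normal subgroups of $G\wr\Sm$ that contain $D_m(y)$ and are not contained in $G^m$ is
\[
b'_m(y)=\sum_N\bigl(|\Hom(\Z_2,G/N)|+\epsilon_m\bigr).
\]
Here $N$ runs over the subgroups of $G$ that contain $M'[G,G]$ and $\{g^m\mid g\in L'\}$, and $\epsilon_2=0$, $\epsilon_4=2$ and $\epsilon_m=1$ otherwise.
\end{lemma}

\begin{proof}
Let $W$ be normal, with $w\in W\setminus G^m$. Define $N$, $L$ and $\overline K$ from $K=W\cap G^m$ as in the previous proof. Place any $g\in G$ in a coordinate moved by $w$ and take a commutator with $w$. We obtain an element of $K$ with $g$ in one coordinate, a conjugate of $g^{-1}$ in another, and $1$ elsewhere. Therefore $L=G$, the group $G/N$ is abelian, and $\overline K$ contains all tuples with sum zero. It contains no others, since it meets each factor trivially. Thus $K$ is the kernel of the epimorphism
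\[
G\wr\Sm\to G/N\times\Sm,\qquad(g;a)\mapsto(g_1\cdots g_mN,a).
\]
This epimorphism exists for every $N\geq[G,G]$, and its kernel contains $D_m(y)$ exactly for the $N$ in the statement.

For fixed $N$, the possible $W$ correspond to the non-trivial normal subgroups of $G/N\times\Sm$ that meet $G/N$ trivially. These are the graphs of the homomorphisms $R\to G/N$ that vanish on $[R,\Sm]$, where $1\neq R\trianglelefteq\Sm$. The choice $R=\Sm$ contributes $|\Hom(\Z_2,G/N)|$. Each of the $\epsilon_m$ other choices has $[R,\Sm]=R$ and contributes $1$.
\end{proof}

\subsection{An exact formula}

We define some row vectors indexed by $\cP$. Let $u(y)$ be the number of pairs $(K_1,K_2)\in\cK_1\times\cK_2$ with $\pi(K_2)\leq K_1$ and $D_2(y)\leq K_2$; the possible $K_2$ are listed in the proof of Lemma \ref{invariant}(ii). For $m\geq2$ let $b_m(y)$ be the number of normal subgroups of $G\wr\Sm$ containing $D_m(y)$. Then
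\begin{equation}\label{bm}
b_2(y)\leq b'_2(y)+u(y),\qquad b_m(y)=b'_m(y)+\sum_{x\in\cP}T_m(x,y)\quad(m\geq3).
\end{equation}

Let $U_1=I$, let $U_2$ be the identity matrix with row $\hat1$ replaced by $u$, and let $U_m=T_m$ for $m\geq3$. Adjoin a new greatest element $\infty$ to $\cP$, obtaining a graded poset $\cP^*$ of length $d$. Listing $\infty$ first, define matrices indexed by $\cP^*$ by
\[
V_1=I,\qquad V_2=\begin{pmatrix}1&u+b_2\\0&I\end{pmatrix},\qquad V_m=\begin{pmatrix}1&b_m\\0&T_m\end{pmatrix}\quad(m\geq3).
\]

\begin{theorem}\label{exact}
For all $n\geq2$,
\[
|\Con(\gwi)|=1+(V_1\cdots V_n)(\infty,\hat0),\qquad|\Con_{IS}(\gwi)|=(U_1\cdots U_n)(\hat1,\hat0).
\]
\end{theorem}

\begin{proof}
Let $v_n(y)$ count the tuples in Theorem \ref{class} with $D_n(y)\leq K_n$, so that $v_n(\hat0)$ counts all of them. Clearly $v_2=u+b_2$. Let $n\geq3$. The tuples with $m=n$ contribute $b_n(y)$ to $v_n(y)$. By Lemma \ref{invariant}(i), those with $m<n$ and $\pi(K_n)=D_{n-1}(x)$ contribute $v_{n-1}(x)T_n(x,y)$. Hence $v_n=b_n+v_{n-1}T_n$, and the first row of $V_1\cdots V_n$ is $(1,v_n)$. Counting only the tuples with $m=1$ gives the vector $uT_3\cdots T_n$ instead, and this is row $\hat1$ of $U_1\cdots U_n$.
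\end{proof}

\section{Products of triangular matrices}

The leading term in the number of multichains of a finite poset comes from its longest chains \cite[Section 3.12]{Stanley}. We need a weighted form of this fact, with an error that depends on the poset only through its length.

\subsection{Regular sequences of matrices}

Let $Q$ be graded of length $h\geq1$, with greatest element $\top$ and least element $\bot$. Let $X_1,X_2,\dots$ be non-negative matrices indexed by $Q$, with $X_m(x,x)=1$ and with $X_m(x,y)=0$ unless $x\geq y$. Expanding the product gives
\begin{equation}\label{expand}
(X_1\cdots X_n)(\top,\bot)=\sum_{\top=x_0>\dots>x_l=\bot}\ \ \sum_{1\leq m_1<\dots<m_l\leq n}\ \prod_{i=1}^lX_{m_i}(x_{i-1},x_i).
\end{equation}
We call $m_i$ the \emph{position} of the $i$th step, and we call a step \emph{long} if it is not a cover.

\begin{definition}
Let $C\geq1$, and give each cover $x\gtrdot y$ a weight $\omega(x,y)\geq1$. The sequence $(X_m)$ is \emph{$C$-regular} for these weights if, for all $n\geq1$,
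\begin{enumerate}[label=(R\arabic*)]
\item $\bigl|\sum_{m\leq n}X_m(x,y)-\omega(x,y)n\bigr|\leq C$ whenever $x\gtrdot y$;
\item $\sum_{m\leq n}X_m(x,y)\leq(C\sqrt n)^s\,\nu(x,y)$ whenever $x>y$ and $s=\delta(x,y)\geq2$.
\end{enumerate}
The weight of a saturated chain is the product of the weights of its covers. We write $\Omega$ for the total weight of the maximal chains.
\end{definition}

\begin{lemma}\label{runs}
Let $(X_m)$ be $C$-regular, let $x_0\gtrdot\dots\gtrdot x_a$, and let $J$ be a set of $g\geq0$ consecutive positive integers. Then, with $0^0=1$,
\[
\frac{\max(g-6Ca,0)^a}{a!}\leq\sum_{\substack{m_1<\dots<m_a\\ m_i\in J}}\ \prod_{i=1}^a\frac{X_{m_i}(x_{i-1},x_i)}{\omega(x_{i-1},x_i)}\leq\frac{(g+6Ca)^a}{a!}.
\]
\end{lemma}

\begin{proof}
We may assume $a\geq1$. For $0\leq j\leq g$, let $F_i(j)$ be the sum of the ratios $X_m(x_{i-1},x_i)/\omega(x_{i-1},x_i)$ over the first $j$ elements $m$ of $J$. By (R1) we have $|F_i(j)-j|\leq2C$. The sum to be estimated is the volume of the union $R$ of the disjoint boxes
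\[
\prod_{i=1}^a\bigl(F_i(j_i-1),F_i(j_i)\bigr],\qquad1\leq j_1<\dots<j_a\leq g.
\]
Any $t\in(F_i(j-1),F_i(j)]$ satisfies $|t-j|\leq3C$. So $R$ is contained in the simplex
\[
t_1>0,\qquad t_{i+1}-t_i>-6C\ \ (i<a),\qquad t_a\leq g+6C.
\]
Conversely, suppose that $t_1>0$, that $t_{i+1}-t_i>6C$ for $i<a$, and that $t_a\leq g-6C$. Then each $t_i$ lies in some interval $(F_i(j_i-1),F_i(j_i)]$, and the $j_i$ strictly increase, so the point lies in $R$. The volumes of these two simplices are the stated bounds.
\end{proof}

We shall use Stirling's formula in the form
\begin{equation}\label{stirling}
\sqrt{j+1}\leq j!\,e^j/j^j\leq e\sqrt{j+1}\qquad(j\geq0).
\end{equation}

\begin{proposition}\label{product}
If $(X_m)$ is $C$-regular and $n\geq24C^2h^{5/2}$, then
\[
(X_1\cdots X_n)(\top,\bot)=\Omega\,\frac{n^h}{h!}\Bigl(1+O\Bigl(\frac{h^{5/2}}n\Bigr)\Bigr),
\]
where the implied constant depends only on $C$.
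\end{proposition}

\begin{proof}
By Lemma \ref{runs}, the maximal chains contribute $\Omega\frac{n^h}{h!}(1+O(h^2/n))$ to \eqref{expand}.

Any other chain has $k\geq1$ long steps, at which $\delta$ takes values $s_1,\dots,s_k\geq2$. Before, between and after these come runs of $a_0,\dots,a_k\geq0$ covers. Call these numbers the \emph{shape} of the chain, and put
\[
a=\sum_ia_i=h-\sum_js_j,\qquad n'=n+6Ch.
\]

First fix the chain and the positions of its long steps. The runs are then confined to intervals of sizes $g_0,\dots,g_k$ with $\sum g_i\leq n$. By Lemma \ref{runs}, summing over the positions of the covers gives at most the product of their weights times
\[
\prod_{i=0}^k\frac{(g_i+6Ca_i)^{a_i}}{a_i!}\leq\frac{n'^a}{a^a}\prod_{i=0}^k\frac{a_i^{a_i}}{a_i!}\leq e\,\frac{n'^a}{a!}\,\frac{\sqrt{a+1}}{\prod_i\sqrt{a_i+1}}.
\]
Here we used the weighted AM--GM inequality and then \eqref{stirling}. This bound does not depend on the positions of the long steps. By (R2), summing over those positions multiplies it by at most $(C\sqrt n)^{h-a}\prod\nu(x,y)$, the product being over the long steps $x>y$.

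Next sum over the chains of a fixed shape. Each maximal chain refines exactly one of them, and all weights are at least $1$. Hence the quantities $\prod_{\text{covers}}\omega\cdot\prod_{\text{long steps}}\nu$ sum to at most $\Omega$. Since $n'^a/a!\leq(h/n)^{h-a}n'^h/h!$, the shape contributes at most
\[
e\,\Omega\,\frac{n'^h}{h!}\cdot\frac{\sqrt{a+1}}{\prod_i\sqrt{a_i+1}}\cdot\prod_{j=1}^k\Bigl(\frac{Ch}{\sqrt n}\Bigr)^{s_j}.
\]

Now fix $s_1,\dots,s_k$ and sum over the $a_i$. Some $a_i$ satisfies $a_i+1\geq(a+1)/(k+1)$, and it is determined by the other $k$. Therefore
\[
\sum_{a_0+\dots+a_k=a}\frac{\sqrt{a+1}}{\prod_i\sqrt{a_i+1}}\leq(k+1)^{3/2}\Bigl(\sum_{j=1}^{h}\frac1{\sqrt j}\Bigr)^k\leq(6\sqrt h)^k.
\]
So the non-maximal chains together contribute at most $e\,\Omega\frac{n'^h}{h!}\sum_{k\geq1}\eta^k$, where
\[
\eta=6\sqrt h\sum_{s\geq2}\Bigl(\frac{Ch}{\sqrt n}\Bigr)^s\leq\frac{12C^2h^{5/2}}n\leq\frac12.
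\]
As $(n'/n)^h\leq\exp(6Ch^2/n)\leq e^{1/4}$, the result follows.
\end{proof}

\subsection{Regularity of the transfer matrices}

The entries $T_m(x,y)$ count homomorphisms, and (R2) asks us to compare them with numbers of chains. For a finite abelian group $B$, let $f(B)$ be the number of composition series of $B$.

\begin{lemma}\label{abelian}
Let $s\geq2$, and let $\alpha\colon B\to E$ be a homomorphism between finite abelian groups whose composition lengths sum to at most $s$. Let $\xi(m)$ be the number of homomorphisms $\psi\colon E\to B$ such that $\psi\circ\alpha$ is multiplication by $m$. Then
\[
\sum_{m=1}^n\xi(m)\leq2^sf(B)f(E)\,n^{s/2}.
\]
\end{lemma}

\begin{proof}
We have $\xi(m)=\prod_p\xi_p(m)$, where $\xi_p$ is the corresponding count for the Sylow subgroups $B_p,E_p$, and $p$ runs over the at most $s$ primes dividing $|B||E|$.

If $p\nmid m$, then each $\psi$ counted by $\xi_p(m)$ gives $E_p=\alpha(B_p)\oplus\ker\psi$, and is determined by its kernel. These kernels all have the same order, so no two lie in a common composition series. Hence $\xi_p(m)\leq f(E_p)$.

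For general $m$, let $\beta_i$ and $\gamma_i$ be the dimensions of $p^{i-1}B_p/p^iB_p$ and $p^{i-1}E_p/p^iE_p$. We use the standard bound $f(B_p)\geq p^{\sum_i\binom{\beta_i}2}$. To see it, let $p^k>1$ be the exponent of $B_p$. Then $p^{k-1}B_p$ has at least $p^{\beta_k-1}$ subgroups of order $p$. Factoring out any one of them lowers $\beta_k$ by $1$ and preserves the other $\beta_i$, so the bound follows by induction. Since $\beta\gamma\leq\binom\beta2+\binom\gamma2+\frac{\beta+\gamma}2$, we get
\[
\xi_p(m)\leq|\Hom(E_p,B_p)|=p^{\sum_i\beta_i\gamma_i}\leq f(B_p)f(E_p)\,p^{s/2}.
\]

Now $\prod_pf(B_p)\leq f(B)$, and likewise for $E$. So $\xi(m)\leq f(B)f(E)q^{s/2}$, where $q$ is the product of the primes dividing both $m$ and $|B||E|$. As $m$ runs from $1$ to $n$, at most $2^s$ values of $q$ occur. Each is at most $n$ and occurs at most $n/q$ times, and $(n/q)q^{s/2}\leq n^{s/2}$.
\end{proof}

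Give a cover of type (a) with $|M/M'|=p$ the weight $1+1/p$. Give the other covers in $\cP$ the weight $1$, and give $\infty\gtrdot\hat1$ the weight $3$. By Lemma \ref{covers}, $\Omega=\kappa(G)$ for $\cP$ and $\Omega=3\kappa(G)$ for $\cP^*$.

\begin{proposition}\label{regular}
There is a constant $C$, independent of $G$, such that $(U_m)$ and $(V_m)$ are $C$-regular for these weights.
\end{proposition}

\begin{proof}
Let $x=(M,L)\geq y=(M',L')$ and $s\geq\max(2,\delta(x,y))$. For each $N$ in Definition \ref{defT} we have
\[
x\geq(N,L)\geq(N,L'N)\geq y
\]
in $\cP$. The saturated chains in the first two of these intervals correspond to the composition series of $B=M/N$ and of $E=L/L'N$. So the composition lengths of $B$ and $E$ sum to at most $s$, and $f(B)f(E)\leq\nu(x,w)\nu(w,y)$ for $w=(N,L)$. Apply Lemma \ref{abelian} to the natural map $B\to E$, and sum over $N$ using \eqref{marked}. This gives
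\begin{equation}\label{Tbound}
\sum_{m\leq n}T_m(x,y)\leq4^s\nu(x,y)\,n^{s/2}.
\end{equation}

Now let $y\in\cP$, $s\geq\max(2,\delta(\hat1,y))$ and $\nu=\nu(\hat1,y)$. Applying \eqref{marked} once and twice gives
\[
\sum_{x\geq y}\nu(x,y)\leq2^s\nu,\qquad\sum_{x'\geq x\geq y}\nu(x,y)\leq4^s\nu.
\]
In the definition of $u(y)$, record $K_1$ by the section $x'=(K_1,K_1)$. Then Lemma \ref{invariant}(ii), together with \eqref{Tbound} for $n=2$, gives
\begin{equation}\label{ubound}
u(y)\leq\sum_{x'\geq x\geq y}T_2(x,y)\leq32^s\nu.
\end{equation}
Each $N$ in Lemma \ref{wreath} has $(N,G)\geq y$. So there are at most $2^s\nu$ of them, and $G/N$ has composition length at most $s$. Thus $b'_m(y)\leq2^s\nu(2^s+2)\leq8^s\nu$. By \eqref{bm},
\[
\sum_{m\leq n}V_m(\infty,y)\leq\bigl(2\cdot32^s+8^sn+8^sn^{s/2}\bigr)\nu\leq64^s\nu\,n^{s/2}.
\]
Since $\nu(\infty,y)=\nu$, this bound, \eqref{Tbound} and \eqref{ubound} prove (R2) for both sequences.

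For (R1), let $x=(M,L)\gtrdot y=(M',L')$ in $\cP$. The choice $N=M$ contributes $1$ to $T_m(x,y)$, and for types (b) and (c) there is no other choice. For type (a), with $|M/M'|=p$, we may also take $N=M'$. Then $L/L'N$ is trivial, so this choice contributes $1$ if $p\mid m$ and $0$ otherwise. In all cases $\sum_{m\leq n}T_m(x,y)$ is within $1$ of $\omega(x,y)n$. The $(x,y)$ entries of $U_m$ and $V_m$ equal $T_m(x,y)$ for $m\geq3$, and by \eqref{ubound} they are at most $32^2$ for $m\leq2$. Finally, $u(\hat1)=1$ and $b_m(\hat1)$ is the number of normal subgroups of $\Sm$. So the sequence $V_m(\infty,\hat1)$ is $0,3,3,4,3,3,3,\dots$.
\end{proof}

\section{The number of congruences}

In this section all implied constants are absolute. A function is a \emph{quasi-polynomial of period $\tau$} if it agrees with a polynomial on each residue class modulo $\tau$. We do not require $\tau$ to be minimal.

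\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that the following hold for every group $G$ with finitely many normal subgroups, where $d=c+z$.
\begin{enumerate}[label=(\roman*)]
\item For all $n\geq C_0d^{5/2}$,
\begin{align*}
|\Con(\gwi)|&=\frac{3\kappa(G)}{d!}\,n^d\Bigl(1+O\Bigl(\frac{d^{5/2}}n\Bigr)\Bigr),\\
|\Con_{IS}(\gwi)|&=\frac{\kappa(G)}{(d-1)!}\,n^{d-1}\Bigl(1+O\Bigl(\frac{d^{5/2}}n\Bigr)\Bigr).
\end{align*}
\item For $n\geq4$ these two numbers are quasi-polynomials in $n$ of period $\tau(G)$, and of degrees $d$ and $d-1$ respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), combine Theorem \ref{exact} with Propositions \ref{product} and \ref{regular}, applied to $\cP^*$ and to $\cP$. The universal congruence is absorbed in the error term, since $n^d/d!\geq n$ for $n\geq d$. If $\cP$ has length $0$ then $G$ is trivial, and the second formula holds because $|\Con_{IS}(\mathcal{I}_n)|=1$.

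For (ii), put $\tau=\tau(G)$. By Lemma \ref{wreath} and \eqref{bm}, $V_{m+\tau}=V_m$ for $m\geq5$. Fix $n_0\geq4$ and let $Y=V_{n_0+1}\cdots V_{n_0+\tau}-I$. Then $Y(x,y)=0$ unless $x>y$, so $Y^{d+1}=0$. Hence for all $k\geq0$,
\[
V_1\cdots V_{n_0+k\tau}=V_1\cdots V_{n_0}\sum_{j=0}^d\binom kjY^j,
\]
which is a polynomial in $k$. The same argument applies to the $U_m$. The degrees are given by (i).
\end{proof}

In particular we can identify the groups at each end of \eqref{old}.

\begin{corollary}
The degree of $|\Con(\gwi)|$ is $2c-1$ if and only if $G$ is finite and nilpotent. It is $c$ if and only if $G$ has no central chief factor. In that case $|\Con(\gwi)|$ is a polynomial for $n\geq4$, and $\kappa(G)$ is the number of chief series of $G$. For each $c$, every degree from $c$ to $2c-1$ occurs.
\end{corollary}

\begin{proof}
A chief series has $c-1$ factors, and they are all central exactly when $G$ is finite and nilpotent. If none is central then $\cP=\{(L,L)\mid L\trianglelefteq G\}$ and $\tau(G)=1$. The group $\Z_2^z\times\mathcal{A}_5^{c-1-z}$ gives degree $c+z$.
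\end{proof}

\begin{example}
Let $G=\mathcal{S}_k$ with $k\geq5$. Then \eqref{old} places the growth between $n^3$ and $n^5$. Here $\cP$ is a chain, $d=4$ and $\kappa(G)=3/2$, so $|\Con(\gwi)|\sim3n^4/16$.

If $G$ is cyclic of prime power order $p^k$, then $\cP$ is the poset of pairs of integers $0\leq i\leq j\leq k$. Its maximal chains are counted by the $k$th Catalan number, so
\[
|\Con(\gwi)|\sim\frac{3}{k+1}\binom{2k}k\Bigl(1+\frac1p\Bigr)^k\frac{n^{2k+1}}{(2k+1)!}.
\]
\end{example}

\begin{example}
Let $G=\Z_2$, so that $\gwi$ is the monoid of signed partial permutations and $\cP$ is the chain $(G,G)>(1,G)>(1,1)$. Put $\chi_m=1$ for even $m$ and $\chi_m=0$ for odd $m$. Then
\[
T_m=\begin{pmatrix}1&1+\chi_m&2\\0&1&1\\0&0&1\end{pmatrix},\qquad u=(1,2,4),\qquad b_2=(2,5,6),\qquad b_4=(4,10,11),
\]
and $b_m=(3,4+4\chi_m,9)$ for all other $m\geq3$. Theorem \ref{exact} gives $11,33,70,135,220$ congruences for $n=2,\dots,6$, and for all $n\geq4$ it gives
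\[
|\Con(\Z_2\wr\mathcal{I}_n)|=\begin{cases}(3n^3+9n^2-18n+16)/4&\text{if $n$ is even,}\\(3n^3+9n^2-15n+15)/4&\text{if $n$ is odd.}\end{cases}
\]
So the count need not be eventually polynomial.
\end{example}

It remains to show that the power $d^{5/2}$ in Theorem \ref{main} cannot be lowered. For this we need groups with prescribed central sections.

\begin{lemma}\label{tower}
For any primes $q_1,\dots,q_r$ there is a finite group $G$ whose normal subgroups are exactly the terms of a chain
\[
G=N_0>L_1>M_1>N_1>\dots>L_r>M_r>N_r=1,
\]
where each $N_{j-1}/L_j$ is non-abelian, and each $L_j/N_j$ is cyclic of order $q_j^2$ and central in $G/N_j$.
\end{lemma}

\begin{proof}
We use induction on $r$, starting from the trivial group. Let $G_0$ be a group for $q_1,\dots,q_{r-1}$, and put $k=|G_0|$. Choose a prime $\ell\equiv1\pmod{q_r^2}$ and let $H=\mathrm{SL}(q_r^2,\ell)$. Then $H$ is perfect, its centre $Z$ is cyclic of order $q_r^2$, and $H/Z$ is non-abelian and simple. Let $G$ be the quotient of the regular wreath product $H^k\rtimes G_0$ by the group of tuples in $Z^k$ with product $1$. Let $B$ and $L$ be the images of $H^k$ and $Z^k$ in $G$.

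Then $L\cong Z$ is central, $B$ is perfect and $G/B\cong G_0$. Moreover $B/L$ is the unique minimal normal subgroup of $G/L\cong(H/Z)^k\rtimes G_0$. So if $X\trianglelefteq G$ is not contained in $L$, then $B\leq XL$, and hence $B=[B,B]\leq[XL,XL]\leq X$. Thus every normal subgroup lies in $L$ or contains $B$, as required.
\end{proof}

\begin{theorem}\label{sharp}
There is an absolute constant $\beta>0$ with the following property. For every sufficiently large $d\equiv1\pmod5$ and every $n\geq d^{5/2}$, there is a finite group $G$ with $d(G)=d$ and
\[
|\Con(\gwi)|\geq\frac{3\kappa(G)}{d!}\,n^d\Bigl(1+\beta\,\frac{d^{5/2}}n\Bigr).
\]
\end{theorem}

\begin{proof}
Write $d=5r+1$. By the theorem of Baker, Harman and Pintz \cite{BHP}, the interval $[t-t^{0.525},t]$ contains a prime for all sufficiently large $t$. Since $n^{0.525}\leq n^{3/5}\leq n/d$, we can choose primes $q_j$ with
\[
\Bigl|q_j-\frac{(5j-2)n}{d-2}\Bigr|\leq\frac nd\qquad(r/3\leq j\leq2r/3).
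\]
For large $d$ these lie between $n/4$ and $3n/4$. Choose the other $q_j$ arbitrarily, and take $G$ from Lemma \ref{tower}. Then $c=3r+1$ and $z=2r$, so $d(G)=d$. Put $\Omega=3\kappa(G)$.

Apart from $\hat1$, the central sections of $G$ are the pairs $(M,L)$ with $N_j\leq M\leq L\leq L_j$ for some $j$. Fix $j$ with $r/3\leq j\leq2r/3$. The sections $x=(M_j,L_j)$ and $y=(N_j,M_j)$ are comparable with every element of $\cP^*$, so they lie on every maximal chain. We have
\[
a:=\delta(\infty,x)=5j-2,\qquad\delta(x,y)=2,\qquad a':=\delta(y,\hat0)=d-2-a.
\]
There are two saturated chains from $x$ to $y$, of total weight $2(1+1/q_j)\leq3$. On the other hand $V_{q_j}(x,y)\geq q_j$, because for $m=q_j$ and $N=N_j$ every homomorphism $L_j/M_j\to M_j/N_j$ satisfies Definition \ref{defT}.

Consider the terms of \eqref{expand}, for the sequence $(V_m)$, whose only long step is $x>y$, placed at position $q_j$. By Lemma \ref{runs} they sum to at least
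\[
\frac\Omega3\;q_j\;\frac{(q_j-1-6Ca)^a}{a!}\;\frac{(n-q_j-6Ca')^{a'}}{a'!}.
\]
Indeed, $a,a'\geq d/4$ and $d\leq n/d$, so the two bases are $\frac{an}{d-2}(1+O(1/d))$ and $\frac{a'n}{d-2}(1+O(1/d))$, and in particular are positive for large $d$. By \eqref{stirling}, the displayed quantity is at least a positive absolute constant times
\[
\Omega\,n\,\frac{n^{d-2}}{(d-2)!\sqrt d}\geq\Omega\,\frac{n^d}{d!}\cdot\frac{d^{3/2}}{2n}.
\]
Different values of $j$ give different terms, and there are at least $d/20$ values. So these terms together contribute at least a positive absolute constant times $\Omega\frac{n^d}{d!}\cdot\frac{d^{5/2}}n$. By Lemma \ref{runs} the maximal chains contribute at least $\Omega\frac{n^d}{d!}(1-6Cd^2/n)$, and all other terms are non-negative. For large $d$ the result now follows from Theorem \ref{exact}.
\end{proof}

Thus $|\Con(\gwi)|\sim3\kappa(G)n^d/d!$ holds uniformly in any range $d(G)=o(n^{2/5})$, and does not hold uniformly in the range $d(G)\leq\varepsilon n^{2/5}$ for any fixed $\varepsilon>0$.

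\end{document}
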